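\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\OS}{\mathcal{OS}}

\begin{document}

\begin{frontmatter}

\title{Schur--Weyl duality in braided tensor categories\\
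and the classification of categories of Hecke type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be an object of an arbitrary braided tensor category whose
  braiding satisfies the Hecke relation with parameter $q$. If $q$ is
  not a root of unity, we prove that Schur--Weyl duality holds for $X$
  with no further hypothesis: the morphisms between mixed tensor
  powers of $X$ are spanned by oriented tangles, and the nonzero Schur
  functors of $X$ are simple. For every $q$ with $q^2\neq1$, the
  quantized walled Brauer algebra is the whole endomorphism algebra
  whenever it acts faithfully. We then classify the braided tensor
  categories generated by such an object when $q$ is not a root of
  unity, in any characteristic. They are those of the quantum general
  linear supergroups and the abelian envelopes of the oriented skein
  categories. No assumption is made on semisimplicity, fusion rules,
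  growth or fibre functors.
\end{abstract}

\end{frontmatter}

\section*{Introduction}

Quantized Schur--Weyl duality states that the endomorphisms of
$V^{\otimes r}$, for $V$ the vector representation of
$U_q(\mathfrak{gl}_n)$, all come from the Hecke algebra $\cH_r$
\cite{jimbo}. Dipper, Doty and Stoll \cite{dds} proved the
corresponding statement for mixed tensor space $V^{\otimes r}\otimes
{V^*}^{\otimes s}$ over any commutative ring. There the Hecke algebra
is replaced by the quantized walled Brauer algebra, which they
described by oriented tangles. For generic $q$ the same holds for
$U_q(\mathfrak{gl}_{m|n})$ \cite{moon,mitsuhashi,qs}, and for the
quantum groups attached to Hecke symmetries \cite{hai}. Each of these
results is proved from the structure of the quantum group in question.

In this paper we show that, away from roots of unity, the duality is a
consequence of the Hecke relation alone. Let $\cC$ be any braided
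tensor category and let $X$ be a nonzero object with
\[
  c_{X,X}-c_{X,X}^{-1}=q-q^{-1}\neq0 .
\]
If $q$ is not a root of unity, then every morphism between mixed
tensor powers of $X$ is a linear combination of oriented tangles, and
$X^{\otimes r}$ is semisimple, with the Schur functors of $X$ as its
simple summands (Theorem~\ref{thm:generic}). For arbitrary $q$, roots
of unity included, the quantized walled Brauer algebra is the full
endomorphism algebra as soon as it acts faithfully
(Theorem~\ref{thm:faithful}). Nothing of this kind holds for $q=1$,
where $X$ may be any representation of any group.

This rigidity allows a classification. If $q$ is not a root of unity,
then the tensor category generated by $X$ is either the one generated
by the vector representation of a quantum supergroup
$\mathrm{GL}_q(m|n)$, or the abelian envelope of the oriented skein
category for some value of its framing parameter. All of these occur
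(Theorem~\ref{thm:classification}). Thus a braided tensor category
which contains one object of Hecke type contains one of these
categories as a full subcategory closed under subquotients.

There are three close predecessors. Kazhdan and Wenzl \cite{kw}
classified the semisimple tensor categories with the fusion rules of
$\mathrm{SL}_n$. They need no braiding, but assume semisimplicity and
the fusion rules, and we assume neither. Hai \cite{hai} proved that
the comodule category of the quantum group of a Hecke symmetry depends
only on $q$ and the birank. This is the case of our classification in
which $\cC$ is such a comodule category. In the symmetric case,
Deligne's theorem \cite{deligne} produces a supergroup from moderate
growth, and Entova-Aizenbud, Hinich and Serganova \cite{ehs} showed
that every object gives an exact functor out of
$\mathrm{Rep}\,\mathrm{GL}(m|n)$ or out of the abelian envelope of
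Deligne's category. That functor is usually far from full. Our result
says that its quantum analogue is always an embedding. The phenomenon
is familiar for fusion categories, where a braided functor out of a
non-degenerate category is fully faithful \cite{dmno}.

The proof of the duality rests on one identity. By taking repeated
differences of over- and under-crossings we construct a natural
transformation $M\otimes X^{\otimes r}\to X^{\otimes r}\otimes M$
whose value at $M=X^{\otimes r}$ is, up to an invertible braid, the
Casimir element of $\cH_r$. This is a categorical form of the higher
Capelli identities of Okounkov \cite{okounkov}; see
\cite{zaitsev,gsz} for their versions in reflection equation algebras.
Its naturality forces every endomorphism of $X^{\otimes r}$ into the
image of $\cH_r$. We pass to mixed tensor powers by bending strands,
as in \cite{dds,qs}. For the classification we show that every
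subobject of a mixed tensor power splits off after tensoring with a
large Schur functor of $X$. The use of splitting objects follows
\cite{ehs,coulembier}, and we rely on the general theory of abelian
envelopes in \cite{ceop}.

At roots of unity our results cover only the faithful range, so they
do not contain the integral theorem of \cite{dds}. Some restriction
is unavoidable there, see Remark~\ref{rem:sharp}.

\section{Hecke objects and oriented tangles}\label{section:hecke}

The ground field $k$ is algebraically closed, of any characteristic.
We fix $q\in k^\times$ with $z:=q-q^{-1}\neq0$. As in \cite{ceop}, a
\emph{tensor category} is an essentially small $k$-linear abelian
rigid monoidal category with $\End(\one)=k$. We suppress associators
and compose from right to left. In a tensor category the tensor
product is exact in each variable, and the map
\begin{equation}\label{eq:inj}
  \Hom(A,B)\otimes_k\Hom(A',B')\longrightarrow
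  \Hom(A\otimes A',B\otimes B')
\end{equation}
is injective \cite[\S1.2]{ceop}. In particular, a tensor product of
nonzero objects is nonzero.

\begin{defn}
  Let $\cC$ be a tensor category with braiding $c$. A \emph{Hecke
  object} is a nonzero object $X$ such that $\sigma=c_{X,X}$ satisfies
  $\sigma-\sigma^{-1}=z$.
\end{defn}

From now on $X$ is a Hecke object of $\cC$. The Hecke algebra $\cH_r$
has generators $T_1,\ldots,T_{r-1}$, subject to the braid relations
and $T_i-T_i^{-1}=z$. It acts on $X^{\otimes r}$, with $T_i$ acting by
$\sigma$ in positions $i,i+1$, and we use the same symbol for an
element and its image. The coefficient of $T_1^0=1$ in the basis
$\{T_w\mid w\in\mathfrak S_r\}$ is a symmetrizing trace on $\cH_r$,
for which $\{T_w\}$ and $\{T_{w^{-1}}\}$ are dual bases
\cite[\S8.1]{gp}.

For a finite sequence $I$ of symbols $\uparrow,\downarrow$ let $X_I$
be the tensor product with a factor $X$ for each $\uparrow$ and a
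factor $X^*$ for each $\downarrow$. Let $\cT$ be the full subcategory
of direct summands of finite direct sums of the $X_I$. Let $\langle
X\rangle$ be the full subcategory of subquotients of objects of $\cT$.
It is a braided tensor category, and we say that $X$ \emph{generates}
$\cC$ if $\cC=\langle X\rangle$.

Let $\ev:X^*\otimes X\to\one$ and $\coev:\one\to X\otimes X^*$ be the
duality morphisms, and put $\varepsilon=\ev\circ c_{X,X^*}$.
Naturality of the braiding with respect to $\coev$ and $\varepsilon$
gives
\begin{align}
  (\sigma\otimes1)(1\otimes\coev)
    &=(1\otimes c_{X,X^*}^{-1})(\coev\otimes1),\label{eq:a}\\
  (\sigma^{-1}\otimes1)(1\otimes\coev)
    &=(1\otimes c_{X^*,X})(\coev\otimes1),\label{eq:b}\\
  (1\otimes\varepsilon)(\sigma\otimes1)
    &=(\varepsilon\otimes1)(1\otimes c_{X^*,X}^{-1}).\label{eq:c}
\end{align}
For an object $M$ and $f\in\End(M\otimes X)$ define the \emph{partial
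trace} and the \emph{double braiding} by
\[
  \ptr(f)=(1\otimes\varepsilon)(f\otimes1)(1\otimes\coev)\in\End(M),
  \qquad x_M=c_{X,M}\,c_{M,X}.
\]
The partial trace is a map of $\End(M)$-bimodules. Put
\[
  \delta=\varepsilon\circ\coev\in k,\qquad \tau=\tau(X)=1-z\delta .
\]

\begin{lem}\label{lem:ptr}
  \begin{enumerate}
  \item $\ptr(\sigma)=1$ and $\ptr(\sigma^{-1})=\tau$.
  \item For $f\in\End(M\otimes X)$ we have
    $\ptr\big((1\otimes\sigma)(f\otimes1)(1\otimes\sigma^{-1})\big)
    =\ptr(f)\otimes1$.
  \item The morphism $x_{X^*}-1$ factors through $\one$, and
    $\ev\circ x_{X^*}=\tau\,\ev$. In particular $\tau\neq0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first formula of 1 follows from \eqref{eq:a}, and the second
  from $\sigma^{-1}=\sigma-z$. For 2, substitute \eqref{eq:b} and
  \eqref{eq:c}. The two factors $c_{X^*,X}^{\pm1}$ commute with $f$
  and cancel. For 3, subtract \eqref{eq:a} from \eqref{eq:b}. By
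  adjunction this gives $c_{X^*,X}-c_{X,X^*}^{-1}=-z\,\coev\circ\ev$,
  so
  \[
    x_{X^*}=1-z\,c_{X,X^*}\circ\coev\circ\ev .
  \]
  Finally, $x_{X^*}$ is invertible and $\ev\neq0$.
\end{proof}

For $t\in k^\times$ let $\OS(z,t)$ be the \emph{oriented skein
category} \cite{brundan}. Its objects are the sequences $I$. Its
morphisms are linear combinations of framed oriented tangles, where
the difference of the two crossings is $z$ times their smoothing, a
positive curl is $t$, and a circle is $(t-t^{-1})/z$. Up to
orientation conventions, its morphism spaces are the modules
$\mathcal U'_{I,J}$ of \cite{dds}. The endomorphism algebra of
$\uparrow^r\downarrow^s$ is the quantized walled Brauer algebra
$\mathfrak B_{r,s}(z,t)$. By the basis theorem
\cite[Theorem~1.2]{brundan} we have $\mathfrak B_{r,0}(z,t)=\cH_r$,
and there are no nonzero morphisms $\uparrow^a\to\uparrow^b$ for
$a\neq b$.

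\begin{prop}\label{prop:functor}
  Choose $t$ with $t^{-2}=\tau$. There is a $k$-linear braided
  monoidal functor $\Psi:\OS(z,t)\to\cC$ with $\Psi(I)=X_I$.
\end{prop}
\begin{proof}
  By \cite[Theorem~1.1]{brundan}, $\OS(z,t)$ is generated by objects
  $E,F$ and morphisms $S\in\End(E\otimes E)$, $T:F\otimes E\to
  E\otimes F$, $C:\one\to F\otimes E$ and $D:E\otimes F\to\one$. The
  relations are the Hecke and braid relations for $S$, the two zigzag
  identities for $C$ and $D$, and
  \[
    T^{-1}=(1\otimes1\otimes D)(1\otimes S\otimes1)(C\otimes1\otimes1),
    \qquad DTC=(1-t^{-2})/z .
  \]
  Take $S=\sigma$, $T=c_{X^*,X}$, $C=c_{X^*,X}^{-1}\circ\coev$ and
  $D=\varepsilon$. These $C$ and $D$ form a duality in any braided
  category. The formula for $T^{-1}$ follows from \eqref{eq:c}, and
  $DTC=\delta$. The braidings involving $F$ are mates of $S^{\pm1}$,
  so $\Psi$ is braided.
\end{proof}

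We fix such a $t$. The next lemma is the bending argument of
\cite{dds,qs}.

\begin{lem}\label{lem:bend}
  Let $I$ have $r$ entries $\uparrow$ and $s$ entries $\downarrow$,
  and let $J$ have $r'$ and $s'$ of them. The map
  $\Hom_{\OS}(I,J)\to\Hom(X_I,X_J)$ given by $\Psi$ is isomorphic, as
  a linear map, to
  \[
    \Hom_{\OS}(\uparrow^{r+s'},\uparrow^{r'+s})\longrightarrow
    \Hom(X^{\otimes(r+s')},X^{\otimes(r'+s)}).
  \]
  The isomorphism between the two sources does not depend on $\cC$.
\end{lem}
\begin{proof}
  Reorder the strands by invertible tangles, and move the strands
  $\downarrow$ to the other side by cups and caps. These operations
  are bijective in both categories and commute with $\Psi$.
\end{proof}

Suppose that $q$ is not a root of unity. Then $\cH_r$ is split
semisimple, its simple modules are indexed by the partitions of $r$,
and induction and restriction have the same multiplicities as for the
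complex symmetric groups \cite{gp}. We label them so that $T_i$ acts
by $q$ on the module $(r)$. For a primitive idempotent $e$ of type
$\lambda$, the \emph{Schur functor} $S^\lambda X$ is the image of $e$
on $X^{\otimes r}$. Tensor products of Schur functors decompose by the
Littlewood--Richardson rule. We put
\[
  \Lambda=\Lambda(X)=\{\lambda\mid S^\lambda X\neq0\},\qquad
  \Lambda_{m|n}=\{\lambda\mid\lambda_{m+1}\leq n\}.
\]

\begin{exmp}\label{ex:super}
  Let $m+n>0$ and let $V$ have basis $v_1,\ldots,v_{m+n}$. Define
  \[
    \sigma(v_i\otimes v_j)=
    \begin{cases}
      q\,v_i\otimes v_i&\text{if }i=j\leq m,\\
      -q^{-1}v_i\otimes v_i&\text{if }i=j>m,\\
      v_j\otimes v_i&\text{if }i<j,\\
      v_j\otimes v_i+z\,v_i\otimes v_j&\text{if }i>j.
    \end{cases}
  \]
  Up to signs this is the standard Hecke symmetry of
  $\mathrm{GL}_q(m|n)$. It is a closed solution of the braid equation,
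  so it is the braiding of $V$ as a comodule over a coquasitriangular
  Hopf algebra \cite{schauenburg,hai}. Let $\cV_{m|n}=\langle
  V\rangle$, formed in the category of finite dimensional comodules.

  The $\cH_r$-module $V^{\otimes r}$ is the direct sum of its weight
  spaces. Each is induced from a one-dimensional module of a parabolic
  subalgebra, with $m$ trivial and $n$ sign factors. For $q$ not a
  root of unity, the Pieri rules therefore give
  $\Lambda(V)=\Lambda_{m|n}$.
\end{exmp}

\section{A natural transformation}\label{section:natural}

We define morphisms $N^j_M:M\otimes X^{\otimes j}\to X^{\otimes
j}\otimes M$ for all objects $M$ of $\cC$. Let $N^0_M$ be the
identity, and let
\begin{align*}
  z\,N^{j+1}_M={}&(1\otimes c_{M,X})\,(N^j_M\otimes1_X)\,
      (1_M\otimes c_{X^{\otimes j},X}^{-1})\\
    &-(1\otimes c_{X,M}^{-1})\,(N^j_M\otimes1_X)\,
      (1_M\otimes c_{X,X^{\otimes j}}).
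\end{align*}
By induction these are natural in $M$: for every $\varphi:M\to M'$,
\begin{equation}\label{eq:natural}
  N^j_{M'}\,(\varphi\otimes1)=(1\otimes\varphi)\,N^j_M .
\end{equation}
Let $C_r=\sum_{w\in\mathfrak S_r}T_w\otimes T_{w^{-1}}$ be the Casimir
element of $\cH_r$. It acts on $X^{\otimes r}\otimes X^{\otimes r}$.

\begin{prop}\label{prop:capelli}
  Let $M=X^{\otimes r}$. There is an invertible $\gamma\in\cH_r$ with
  \[
    N^r_M=(\gamma\otimes1)\,C_r ,
  \]
  and $N^j_M=0$ for all $j>r$.
\end{prop}
\begin{proof}
  Write $\sh(h)=1_X\otimes h$, so that $\sh(T_i)=T_{i+1}$. We have
  \[
    c_{M,X}=T_1\cdots T_r,\qquad c_{X,M}^{-1}=T_1^{-1}\cdots T_r^{-1}.
  \]
  For $p\geq1$ put $\beta_p=T_1^{-1}\cdots T_{p-1}^{-1}\in\cH_p$. Then
  $\sh(h)\beta_p=\beta_ph$ for $h\in\cH_{p-1}$. A telescoping sum
  gives
  \begin{align}
    T_1\cdots T_p-T_1^{-1}\cdots T_p^{-1}
      &=z\sum_{i=1}^p T_1^{-1}\cdots T_{i-1}^{-1}\,T_{i+1}\cdots T_p
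      \nonumber\\
      &=z\sum_{e}\sh(T_{e^{-1}})\,\beta_p\,T_e .\label{eq:telescope}
  \end{align}
  Here $e$ runs through the elements $s_{p-1}\cdots s_i$ with $1\leq
  i\leq p$, which are the shortest representatives of the cosets in
  $\mathfrak S_{p-1}\backslash\mathfrak S_p$.

  Define invertible elements of $\cH_r$ by $\gamma_0=1$ and
  $\gamma_{j+1}=\sh^j(\beta_{r-j})\gamma_j$ for $j<r$. Then
  \begin{equation}\label{eq:gamma}
    \sh^j(h)\,\gamma_j=\gamma_j\,h\qquad\text{for }h\in\cH_{r-j}.
  \end{equation}
  Let $D_j$ be the set of shortest representatives of $\mathfrak
  S_{r-j}\backslash\mathfrak S_r$. We claim that for $0\leq j\leq r$
  \begin{equation}\label{eq:claim}
    N^j_M=\sum_{d\in D_j}\sh^j(T_{d^{-1}})\,\gamma_j\,T_d .
  \end{equation}
  This is clear for $j=0$. Assume it for some $j\leq r$, and insert it
  in the first term of the recursion. By naturality of the braiding,
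  \[
    \sh^j(c_{M,X})\,\sh^j(T_{d^{-1}})
      =\sh^{j+1}(T_{d^{-1}})\,\sh^j(c_{M,X}).
  \]
  Moreover
  \[
    \sh^j(c_{M,X})=\sh^j(T_1\cdots T_{r-j})\cdot T_{r+1}\cdots T_{r+j}.
  \]
  The factor $T_{r+1}\cdots T_{r+j}$ equals $1_M\otimes c_{X^{\otimes
  j},X}$. It commutes with $\gamma_jT_d\in\cH_r$, so it cancels
  against the last factor of that term of the recursion. The second
  term is treated in the same way, with every crossing inverted. Hence
  \[
    z\,N^{j+1}_M=\sum_{d\in D_j}\sh^{j+1}(T_{d^{-1}})\,
      \sh^j\big(T_1\cdots T_{r-j}-T_1^{-1}\cdots T_{r-j}^{-1}\big)\,
      \gamma_j\,T_d .
  \]
  For $j=r$ the middle factor is zero, so $N^{r+1}_M=0$, and all later
  $N^j_M$ vanish by the recursion. For $j<r$, equations
  \eqref{eq:telescope} and \eqref{eq:gamma} give
  \[
    N^{j+1}_M=\sum_{d,e}\sh^{j+1}(T_{d^{-1}}T_{e^{-1}})\,
      \gamma_{j+1}\,T_eT_d .
  \]
  The products $ed$ run once through $D_{j+1}$, and their lengths add.
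  This proves \eqref{eq:claim}. For $j=r$ it is the asserted formula,
  with $\gamma=\gamma_r$.
\end{proof}

\section{Schur--Weyl duality}\label{section:duality}

\begin{prop}\label{prop:full}
  Suppose that the kernel of $\cH_r\to\End(X^{\otimes r})$ is
  generated by a central idempotent, possibly zero. Then this map is
  surjective, and for $a<r$ there are no nonzero morphisms between
  $X^{\otimes a}$ and $X^{\otimes r}$ in either direction.
\end{prop}
\begin{proof}
  Put $E=\End(X^{\otimes r})$. Write $\cH_r=K\times A$, where $K$ is
  the kernel, and identify $A$ with its image in $E$. The two factors
  are orthogonal for the trace form. So the image of $C_r$ in
  $E\otimes_kE$ is $\sum_ia_i\otimes a^i$, where $\{a_i\}$ and
  $\{a^i\}$ are two bases of $A$.

  Let $\varphi\in E$. Apply \eqref{eq:natural} with $j=r$, use
  Proposition~\ref{prop:capelli}, and cancel $\gamma\otimes1$. We
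  obtain
  \[
    \sum_i a_i\varphi\otimes a^i=\sum_i a_i\otimes\varphi a^i .
  \]
  By \eqref{eq:inj} this holds in $E\otimes_kE$. Reducing the first
  factor modulo the subspace $A$ shows that $a_i\varphi\in A$ for all
  $i$. The identity of $X^{\otimes r}$ is a linear combination of the
  $a_i$, so $\varphi\in A$.

  If $a<r$, then $N^r_{X^{\otimes a}}=0$. For $\varphi:X^{\otimes
  a}\to X^{\otimes r}$, naturality thus gives $\sum_ia_i\varphi\otimes
  a^i=0$. For $\varphi:X^{\otimes r}\to X^{\otimes a}$ it gives
  $\sum_ia_i\otimes\varphi a^i=0$. In both cases \eqref{eq:inj} yields
  $\varphi=0$.
\end{proof}

\begin{thm}\label{thm:faithful}
  Let $q^2\neq1$ and let $X$ be a Hecke object of a braided tensor
  category. If $\mathfrak B_{r,s}(z,t)$ acts faithfully on $X^{\otimes
  r}\otimes{X^*}^{\otimes s}$, then
  \[
    \End(X^{\otimes r}\otimes{X^*}^{\otimes s})
      \cong\mathfrak B_{r,s}(z,t).
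  \]
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:bend} we may assume that $s=0$. Then
  Proposition~\ref{prop:full} applies with kernel zero.
\end{proof}

\begin{thm}[Schur--Weyl duality for Hecke objects]\label{thm:generic}
  Let $q$ not be a root of unity and let $X$ be a Hecke object of a
  braided tensor category $\cC$.
  \begin{enumerate}
  \item The functor $\Psi:\OS(z,t)\to\cC$ is full.
  \item The objects $S^\lambda X$ with $\lambda\in\Lambda$ are simple
    and pairwise non-isomorphic.
  \end{enumerate}
\end{thm}
\begin{proof}
  1. Every ideal of the semisimple algebra $\cH_r$ is generated by a
  central idempotent. So the claim follows from
  Proposition~\ref{prop:full} and Lemma~\ref{lem:bend}.

  2. By part 1, $\Hom(S^\lambda X,S^\mu X)=0$ for $\lambda\neq\mu$.
  Choose matrix units $e^\lambda_{ij}$ in $\cH_r$. Then
  \[
    C_r=\sum_\lambda \mathsf s_\lambda\sum_{i,j}
      e^\lambda_{ij}\otimes e^\lambda_{ji},
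  \]
  where the Schur elements $\mathsf s_\lambda$ are nonzero. If $Y$ is
  the image of $e^\lambda_{11}$, then $C_r$ acts on $Y\otimes Y$ by
  the scalar $\mathsf s_\lambda$.

  Let $M\subseteq Y$ be a subobject. By \eqref{eq:natural} for the
  inclusion $M\to X^{\otimes r}$ and Proposition~\ref{prop:capelli},
  $C_r$ maps $M\otimes X^{\otimes r}$ into $X^{\otimes r}\otimes M$.
  Hence $M\otimes Y\subseteq X^{\otimes r}\otimes M$. This says that
  the composite
  \[
    M\otimes Y\twoheadrightarrow M\otimes(Y/M)\hookrightarrow
    X^{\otimes r}\otimes(X^{\otimes r}/M)
  \]
  is zero. So $M\otimes(Y/M)=0$, and $M=0$ or $M=Y$.
\end{proof}

\begin{rem}\label{rem:sharp}
  The faithfulness assumption in Theorem~\ref{thm:faithful} cannot be
  dropped. Let $q\in\mathbb C$ have odd order $\ell>1$, and let $V$ be
  the vector representation of Lusztig's quantum group for
  $\mathfrak{gl}_2$. Then $V^{\otimes(2\ell-1)}$ has a simple direct
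  summand which is the tensor product of the Steinberg module with the
  Frobenius twist of the classical vector representation. Restrict to
  the braided category of weight modules over the Frobenius kernel.
  There this summand decomposes, so the tensor power acquires an
  endomorphism which does not come from the Hecke algebra.
\end{rem}

\section{Central characters}\label{section:central}

For the rest of the paper $q$ is not a root of unity. Let $u$ be an
indeterminate. For an object $M$ put
\[
  \cO_M=1+z\,\ptr\Big(\frac{u\,x_M}{1-u\,x_M}\Big)\in\End(M)[[u]].
\]
The coefficients of this series are natural endomorphisms of the
identity functor, so they commute with all morphisms. We have
$\cO_\one=(1-\tau u)/(1-u)$. Define
\[
  R(\xi)=\frac{(1-\xi u)^2}{(1-q^2\xi u)(1-q^{-2}\xi u)} .
\]
Since $q$ is not a root of unity, a comparison of zeros and poles
shows that the series $R(\xi)$ with $\xi\in k^\times$ are
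multiplicatively independent.

The following formula is known in skein theory \cite{morton} and as a
bubble slide relation \cite{bsw}. We include a proof in our
normalization.

\begin{lem}\label{lem:slide}
  $\cO_{M\otimes X}=(\cO_M\otimes1)\,R(x_M)$.
\end{lem}
\begin{proof}
  On $M\otimes X\otimes X$ write $x=x_M\otimes1$ and $y=x_{M\otimes
  X}=\sigma x\sigma$. These commute by naturality. Put
  \[
    a=\frac{ux}{1-ux},\qquad b=\frac{uy}{1-uy},\qquad B=\ptr(b).
  \]
  From $\sigma^{-1}y=x\sigma^{-1}+zx$ we get
  $\sigma^{-1}(1-uy)=(1-ux)\sigma^{-1}-zux$, and hence
  \begin{equation}\label{eq:ab}
    \sigma^{-1}b=a\sigma^{-1}+za(1+b).
  \end{equation}
  We also write $a$ for the corresponding series on $M\otimes X$.
  Taking partial traces and using $\tau+z\delta=1$ gives
  $\ptr(\sigma^{-1}b)=a(1+zB)$. Therefore
  \[
    \ptr\big(\sigma(1+b)\big)=1+zB+a(1+zB)=(1+a)\,\cO_{M\otimes X}.
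  \]
  Equation \eqref{eq:ab} can also be written $b=\sigma
  a\sigma^{-1}+z\sigma(1+b)a$. Taking partial traces and using
  Lemma~\ref{lem:ptr}, we find
  \[
    \cO_{M\otimes X}=\cO_M\otimes1+z^2a(1+a)\,\cO_{M\otimes X}.
  \]
  It remains to note that $1-z^2a(1+a)=R(x_M)^{-1}$.
\end{proof}

The double braiding $x_{X^{\otimes(i-1)}}$ is the Jucys--Murphy
element $L_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$. Its eigenvalues are
$q^{2\mathrm{ct}(b)}$, where $\mathrm{ct}(b)$ is the content (column
minus row) of the box $b$ containing $i$ in a standard tableau. By
Lemma~\ref{lem:slide}, $\cO$ acts on $S^\lambda X$ by the scalar
series
\begin{equation}\label{eq:chi}
  \chi_\lambda=\frac{1-\tau u}{1-u}\prod_{b\in\lambda}
    R(q^{2\mathrm{ct}(b)})
  =(1-\tau u)\,
   \frac{\prod_{b\text{ removable}}(1-q^{2\mathrm{ct}(b)}u)}
        {\prod_{b\text{ addable}}(1-q^{2\mathrm{ct}(b)}u)} .
\end{equation}
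The second equality follows by adding one box at a time.

We can now determine the possible invariants of $X$. For symmetric
categories and for Hecke symmetries, compare \cite{deligne,hai}.

\begin{prop}\label{prop:hook}
  Either $\Lambda$ consists of all partitions, or
  $\Lambda=\Lambda_{m|n}$ for some $m,n$ with $m+n>0$. In the second
  case $\tau=q^{2(n-m)}$.
\end{prop}
\begin{proof}
  The set $\Lambda$ is closed under passing to subpartitions. Any two
  of its members lie in a third, because $S^\lambda X\otimes S^\mu
  X\neq0$. So $\Lambda$ is the set of all partitions contained in the
  union $U$ of its members. Suppose that $U$ is not the whole
  quadrant. Let $m$ and $n$ be the numbers of its infinite rows and
  infinite columns. Both are finite, and $U$ has a finite number $p$
  of boxes outside these rows and columns. Put $\rho=((n+1)^{m+1})$.

  Suppose that $p>0$. Then $\rho\in\Lambda$, so $(S^\rho
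  X)^{\otimes(p+1)}$ has a summand $S^\nu X\neq0$. Let $\alpha$ be the
  part of $\nu$ in the first $m$ rows or the first $n$ columns, so
  that $|\nu|-|\alpha|\leq p$. We argue with the complex irreducible
  representations $[\lambda]$ of the symmetric groups. The restriction
  of $[\nu]$ to $(\mathfrak S_{|\rho|})^{p+1}$ contains
  $[\rho]^{\boxtimes(p+1)}$. On the other hand, $[\nu]$ occurs in the
  representation induced from $[\alpha]$. In the Mackey decomposition
  of the restriction of the latter, each term is induced from a
  subgroup containing one of the $p+1$ factors entirely. All
  constituents for that factor are subpartitions of $\alpha$. Since
  $\rho\not\subseteq\alpha$, this is a contradiction. Thus
  $\Lambda=\Lambda_{m|n}$, and $m+n>0$ because $X\neq0$.

  Let $\lambda\in\Lambda$ be $\rho$ without its corner box, which has
  content $n-m$. As $S^\rho X=0$, the number $q^{2(n-m)}$ is not an
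  eigenvalue of $x_{S^\lambda X}$. By the definition of $\cO$, the
  rational function $\chi_\lambda$ then has no pole at
  $u=q^{-2(n-m)}$. The addable and removable boxes of $\lambda$ have
  distinct contents, so \eqref{eq:chi} forces $\tau=q^{2(n-m)}$.
\end{proof}

\section{Splitting objects}\label{section:splitting}

By Theorem~\ref{thm:generic}, the objects of $\cT$ have finite
dimensional endomorphism algebras. So on any object $M$ of $\langle
X\rangle$ the coefficients of $\cO_M$ generate a finite dimensional
commutative algebra. We obtain a decomposition
\[
  M=\bigoplus_{\chi\in1+uk[[u]]}M_\chi
\]
into simultaneous generalized eigenspaces, and $M\mapsto M_\chi$ is an
exact functor. We call $\chi$ a \emph{character} of $M$ if
$M_\chi\neq0$.

Let $\cP\subseteq\cT$ consist of the finite direct sums of Schur
functors of $X$. Its objects are semisimple by
Theorem~\ref{thm:generic}.

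\begin{lem}\label{lem:dual}
  Let $M\in\cT$ have the single character $\chi$.
  \begin{enumerate}
  \item Every character of $M\otimes X^*$ has the form $\chi/R(\xi)$
    with $\xi\in k^\times$.
  \item If $M\in\cP$ and $\xi\neq\tau$, then $(M\otimes
    X^*)_{\chi/R(\xi)}\in\cP$.
  \end{enumerate}
\end{lem}
\begin{proof}
  1. Let $Z=(M\otimes X^*)_\psi\neq0$. Adjunction gives a nonzero
  morphism $Z\otimes X\to M$. By Lemma~\ref{lem:slide}, the characters
  of $Z\otimes X$ have the form $\psi R(\xi)$ with $\xi$ an eigenvalue
  of $x_Z$. One of them is $\chi$.

  2. We may assume that $M=S^\lambda X$ with $|\lambda|=r$, and
  replace $M\otimes X^*$ by the isomorphic object $X^*\otimes M$.
  Since $\End(X^*)=k$, the series $\cO_{X^*}$ is scalar. Apply
  naturality to $\ev$. With Lemmas \ref{lem:ptr} and~\ref{lem:slide}
  this gives $\cO_\one=\cO_{X^*}R(\tau)$.

  Let $\mathcal J$ be the ideal of morphisms which factor through an
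  object of $\cP$. On $X^*\otimes X^{\otimes r}$,
  Lemma~\ref{lem:slide} gives
  \[
    \cO=\cO_{X^*}\prod_{i=1}^rR(y_i),\qquad
    y_i=T_{i-1}\cdots T_1\,(x_{X^*}\otimes1)\,T_1\cdots T_{i-1},
  \]
  where the $T_j$ act on $X^{\otimes r}$. By Lemma~\ref{lem:ptr},
  $x_{X^*}\otimes1-1$ factors through $X^{\otimes(r-1)}$. Hence
  $y_i\equiv L_i$ modulo $\mathcal J$, and on the summand $X^*\otimes
  M$ we get
  \[
    \cO\equiv\chi_\lambda/R(\tau)\pmod{\mathcal J}.
  \]
  Let $Z$ be the component for a character different from
  $\chi_\lambda/R(\tau)$. Some coefficient of
  $\cO_Z-\chi_\lambda/R(\tau)$ is invertible, and it lies in $\mathcal
  J$. So $Z$ is a summand of an object of $\cP$.
\end{proof}

\begin{defn}
  A partition $\kappa\in\Lambda$ is \emph{$s$-large} if
  $q^{2\mathrm{ct}(b)}\neq\tau$ for every box $b$ of every skew
  diagram $\nu/\kappa$ with $\nu\in\Lambda$ and $|\nu/\kappa|\leq s$.
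\end{defn}

Such partitions exist for every $s$. If $\Lambda=\Lambda_{m|n}$, take
$\kappa=((m+n)^m,n^n)$. The boxes that can be added to it within
$\Lambda$ have content greater than $n$ or less than $-m$, whereas
$\tau=q^{2(n-m)}$. In general there is at most one integer $d$ with
$\tau=q^{2d}$. If there is none, every $\kappa\in\Lambda$ is
$s$-large. If there is one, then
\begin{equation}\label{eq:rectangle}
  \kappa=((2h)^h)\qquad\text{with }h>|d|+s
\end{equation}
is $s$-large whenever it belongs to $\Lambda$.

\begin{prop}\label{prop:split}
  Let $T$ be a summand of a direct sum of objects $X_I$ with $I$ of
  length at most $s$. Let $\kappa$ be $2s$-large and put $A=S^\kappa
  X$. For every subobject $M\subseteq T$ the sequence
  \[
    0\to A\otimes M\to A\otimes T\to A\otimes(T/M)\to0
  \]
  splits.
\end{prop}
\begin{proof}
  We first prove the following claim by induction on $j$. If $P\in\cP$
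  has the single character $\chi=\chi_\kappa\prod_iR(\xi_i)$, with all
  $\xi_i\neq\tau$, then
  \[
    (P\otimes{X^*}^{\otimes j})_{\chi_\kappa}\in\cP .
  \]
  This is clear for $j=0$. For $j>0$, consider a component
  $Z=(P\otimes X^*)_{\chi/R(\xi)}$ such that $\chi_\kappa$ is a
  character of $Z\otimes{X^*}^{\otimes(j-1)}$. By part 1 of
  Lemma~\ref{lem:dual}, applied repeatedly,
  $\chi/R(\xi)=\chi_\kappa\prod_lR(\eta_l)$ for some $\eta_l$. By
  multiplicative independence, $\xi$ and the $\eta_l$ are among the
  $\xi_i$. So $Z\in\cP$ by part 2 of that lemma, and the induction
  hypothesis applies to $Z$. This proves the claim.

  For $a\leq2s$, the object $A\otimes X^{\otimes a}$ is a direct sum
  of objects $S^\nu X$ with $\nu\in\Lambda$, $\nu\supseteq\kappa$ and
  $|\nu/\kappa|=a$. The claim applies to each of them by
  \eqref{eq:chi}. Now $T\otimes T^*$ is a summand of a direct sum of
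  objects $X^{\otimes a}\otimes{X^*}^{\otimes j}$ with $a\leq2s$.
  Hence $(A\otimes T\otimes T^*)_{\chi_\kappa}$ is semisimple.

  Put $Q=T/M$. Since $Q^*\subseteq T^*$, the source of the epimorphism
  \[
    (A\otimes T\otimes Q^*)_{\chi_\kappa}\longrightarrow
    (A\otimes Q\otimes Q^*)_{\chi_\kappa}
  \]
  is semisimple, so this epimorphism splits. As $A$ has the single
  character $\chi_\kappa$, the map
  \[
    \Hom(A,A\otimes T\otimes Q^*)\longrightarrow
    \Hom(A,A\otimes Q\otimes Q^*)
  \]
  is surjective. By adjunction, the identity of $A\otimes Q$ lifts to
  a morphism $A\otimes Q\to A\otimes T$.
\end{proof}

\begin{cor}\label{cor:quotient}
  Every object of $\langle X\rangle$ is a quotient of an object of
  $\cT$.
\end{cor}
\begin{proof}
  It suffices to treat a subobject $M$ of some $T\in\cT$. By
  Proposition~\ref{prop:split} there is a nonzero $A\in\cT$ with
  $A\otimes M\in\cT$. The evaluation $A^*\otimes A\to\one$ is an
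  epimorphism, because $\one$ is simple. So $M$ is a quotient of
  $A^*\otimes A\otimes M$.
\end{proof}

\section{The classification}\label{section:classification}

We need two results of Coulembier, Etingof, Ostrik and Pauwels. A
\emph{pseudo-tensor category} is defined like a tensor category, with
``abelian'' weakened to ``additive and idempotent complete''. A full
pseudo-tensor subcategory $\cD$ of a tensor category $\cV$ is
\emph{strongly generating} if every object of $\cV$ is a quotient of
an object of $\cD$. A morphism $f$ is \emph{split} if $fgf=f$ for some
$g$.

\begin{thm}[\cite{ceop}]\label{thm:ceop}
  \begin{enumerate}
  \item If $\cD$ is strongly generating in $\cV$, then $\cV$ is the
    abelian envelope of $\cD$. That is, for every tensor category
    $\cV'$, restriction is an equivalence from exact linear monoidal
    functors $\cV\to\cV'$ to faithful linear monoidal functors
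    $\cD\to\cV'$.
  \item A pseudo-tensor category $\cD$ is strongly generating in some
    tensor category if the following conditions hold.
    \begin{enumerate}
    \item Every nonzero morphism $v:U\to\one$ is the cokernel of
      $v\otimes1-1\otimes v:U\otimes U\to U$.
    \item For every morphism $f$ there is a nonzero object $A$ such
      that $1_A\otimes f$ and $f\otimes1_A$ are split.
    \end{enumerate}
    Condition (a) holds in every tensor category.
  \end{enumerate}
\end{thm}

Part 1 is \cite[Theorem~2.2.1]{ceop}. For part 2 see \cite[\S2.3 and
\S3]{ceop}, and also \cite[\S3]{flp}.

\begin{prop}\label{prop:exist}
  For every $\tau\in k^\times$ there is a braided tensor category
  $\cV_\tau$, generated by a Hecke object $V$ with $\tau(V)=\tau$ and
  $S^\lambda V\neq0$ for all $\lambda$. It is the abelian envelope of
  the additive Karoubi envelope $\cD$ of $\OS(z,t)$, where
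  $t^{-2}=\tau$.
\end{prop}
\begin{proof}
  If $\tau\notin q^{2\mathbb Z}$, then $\cD$ is semisimple
  \cite{brundan}, and we take $\cV_\tau=\cD$.

  Let $\tau=q^{2d}$. By Propositions \ref{prop:functor}
  and~\ref{prop:hook} there are functors $\Psi_m:\cD\to\cV_{m|m+d}$
  for all large $m$. They are full by Theorem~\ref{thm:generic}. By
  Lemma~\ref{lem:bend} and Example~\ref{ex:super}, they are bijective
  on any given finite set of morphism spaces once $m$ is large enough.

  Condition (a) of Theorem~\ref{thm:ceop} asks that, for each object
  $W$, a sequence formed by $\Hom(\one,W)$, $\Hom(U,W)$ and
  $\Hom(U\otimes U,W)$ be exact. It holds in $\cV_{m|m+d}$, so it
  holds in $\cD$.

  For (b), let $f:T\to T'$ involve only sequences of length at most
  $s$. Take $\kappa$ as in \eqref{eq:rectangle}, with $2s$ in place of
  $s$, and let $A\in\cD$ be the corresponding Schur functor of
  $\uparrow$. For large $m$ we have $\kappa\in\Lambda_{m|m+d}$.
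  Proposition~\ref{prop:split}, applied to the kernel and the image of
  $\Psi_m(f)$, shows that $\Psi_m(1_A\otimes f)$ is split. Taking $m$
  large, $1_A\otimes f$ is split in $\cD$. By the braiding, so is
  $f\otimes1_A$.

  Thus $\cD$ is strongly generating in a tensor category $\cV_\tau$.
  Every object of $\cV_\tau$ is the cokernel of a morphism in $\cD$,
  and the tensor product is exact. So the braiding of $\cD$ extends
  uniquely to $\cV_\tau$. The object $V={\uparrow}$ has the required
  properties, since $\End(V^{\otimes r})=\cH_r$.
\end{proof}

\begin{thm}[classification of categories of Hecke type]
  \label{thm:classification}
  Let $q$ not be a root of unity and let $\cC$ be a braided tensor
  category generated by a Hecke object $X$. There is a braided tensor
  equivalence, taking $X$ to $V$, from $\cC$ to exactly one of the
  categories
  \[
    \cV_{m|n}\quad(m,n\geq0,\ m+n>0),\qquad\qquad
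    \cV_\tau\quad(\tau\in k^\times).
  \]
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:hook}, Example~\ref{ex:super} and
  Proposition~\ref{prop:exist}, exactly one category $\cV$ in the list
  has $\Lambda(V)=\Lambda(X)$ and $\tau(V)=\tau(X)$. These invariants
  are preserved by braided equivalences, which gives uniqueness.

  Use the same $t$ for $X$ and $V$. Both functors out of $\OS(z,t)$
  are full by Theorem~\ref{thm:generic}. On $\cH_r$, the kernel of
  each is the sum of the blocks indexed by $\lambda\notin\Lambda$. By
  Lemma~\ref{lem:bend} their kernels agree on all morphism spaces.
  Hence the subcategories $\cT$ of $\cC$ and of $\cV$ are braided
  equivalent, with $X$ corresponding to $V$.

  Both subcategories are strongly generating by
  Corollary~\ref{cor:quotient}. By Theorem~\ref{thm:ceop} the
  equivalence extends to a tensor equivalence $\cC\to\cV$. It respects
  the braiding on $\cT$, and hence on all quotients of objects of
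  $\cT$.
\end{proof}

In characteristic zero, the vector representation of
$U_q(\mathfrak{gl}_{m|n})$ is a Hecke object with
$\Lambda=\Lambda_{m|n}$, by the argument of Example~\ref{ex:super}. So
the theorem identifies $\cV_{m|n}$ with the category of supermodules
that it generates. We obtain an analogue of Deligne's theorem.

\begin{cor}\label{cor:growth}
  Let $q$ not be a root of unity and let $X$ be a Hecke object of a
  braided tensor category. The following are equivalent.
  \begin{enumerate}
  \item The length of $X^{\otimes r}$ grows at most exponentially
    in $r$.
  \item $\dim\End(X^{\otimes r})\neq r!$ for some $r$.
  \item The pair $(\langle X\rangle,X)$ is equivalent to
    $(\cV_{m|n},V)$ for some $m,n$.
  \end{enumerate}
  In that case $\mathfrak B_{r,s}(z,t)$ acts faithfully on $X^{\otimes
  r}\otimes{X^*}^{\otimes s}$ if and only if $r+s<(m+1)(n+1)$.
\end{cor}
\begin{proof}
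  Let $f_\lambda$ be the number of standard tableaux of shape
  $\lambda$. By Theorem~\ref{thm:generic}, $X^{\otimes r}$ has length
  $\sum f_\lambda$ and its endomorphism algebra has dimension $\sum
  f_\lambda^2$, summed over the partitions of $r$ in $\Lambda$. If
  $\Lambda$ contains all partitions, the dimension is $r!$ and the
  length is at least $\sqrt{r!}$. If $\Lambda=\Lambda_{m|n}$, the
  length is at most $(m+n)^r$, and the smallest missing partition has
  $(m+1)(n+1)$ boxes. Now use Theorem~\ref{thm:classification} and
  Lemma~\ref{lem:bend}.
\end{proof}

Finally we remove the normalization of the eigenvalues, which excludes
for instance the usual braiding of $U_q(\mathfrak{sl}_n)$. Each
category $\cV$ in Theorem~\ref{thm:classification} is $\mathbb
Z$-graded, $\cV=\bigoplus_i\cV^i$, with $V$ in degree one.

\begin{cor}
  Let $X$ be a nonzero object of a braided tensor category $\cC$ with
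  $(c_{X,X}-a)(c_{X,X}-b)=0$, where $a,b\in k^\times$ and $a/b$ is not
  a root of unity. Write $a=\alpha q$ and $b=-\alpha q^{-1}$. There
  are a category $\cV$ from Theorem~\ref{thm:classification} and an
  exact monoidal functor $F:\cV\to\cC$ with $F(V)\cong X$ such that:
  \begin{enumerate}
  \item $F$ embeds each $\cV^i$ as a full subcategory closed under
    subquotients;
  \item $c_{FM,FM'}=\alpha^{ij}F(c_{M,M'})$ for $M\in\cV^i$ and
    $M'\in\cV^j$.
  \end{enumerate}
  In particular, $\End(X^{\otimes r}\otimes{X^*}^{\otimes s})$ is a
  quotient of a quantized walled Brauer algebra for all $r$ and $s$.
\end{cor}
\begin{proof}
  Let $\cC'$ be the category of finitely supported $\mathbb Z$-graded
  objects of $\cC$, with the braiding between degrees $i$ and $j$
  multiplied by $\alpha^{-ij}$. Placed in degree one, $X$ is a Hecke
  object of $\cC'$. Apply Theorem~\ref{thm:classification} to the
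  subcategory that it generates, and let $F$ forget the grading.
\end{proof}

\end{document}
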